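\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\newcommand{\pr}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\sub}{\subseteq}
\newcommand{\sm}{\setminus}
\newcommand{\eps}{\varepsilon}
\newcommand{\gc}{\gamma}
\newcommand{\gd}{\delta}
\newcommand{\gs}{\sigma}
\newcommand{\pee}{\mathcal{P}}
\newcommand{\mn}{\medskip\noindent}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{claim}[thm]{Claim}

\begin{document}

\title{The critical window for palette sparsification from degree-plus-one lists}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be an $n$-vertex graph in which each vertex $v$ has a list of at least $d_G(v)+1$ colors, and let each vertex independently keep a random $\ell$ of its colors (all of them if it has fewer). We show that
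\[
\pr(\mbox{$G$ has a proper coloring from the kept colors})\ \ge\ \exp[-ne^{-\ell}]-o(1).
\]
Complete graphs attain this bound. In particular $\ln n+\omega(1)$ colors per vertex suffice.

This proves a conjecture of Kahn and Kenney, and sharpens their theorem for lists of size $\Delta_G+1$. The best previous bound for degree-plus-one lists was $O(\ln^2 n)$.
\end{abstract}

\maketitle

\section{Introduction}\label{Intro}

Let $G$ be a graph on vertex set $V$. Given lists of colors $L=(L_v:v\in V)$, we call $G$ \emph{$L$-colorable} if it has a proper coloring that gives each $v$ a color from $L_v$. The greedy algorithm finds such a coloring whenever each list is longer than the degree $d_v$ of its vertex. \emph{Palette sparsification} asks how few colors, sampled at random from such lists, still suffice.

Throughout, $n=|V|$, $\log=\ln$, and $\ell$ is a positive integer. We are given finite sets $S_v$ with
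\[
s_v:=|S_v|\ge d_v+1\qquad\forall v\in V,
\]
and the $L_v$'s are independent, with $L_v$ uniform among the subsets of $S_v$ of size $\min\{\ell,s_v\}$. Our main result is the following.

\begin{thm}\label{Main}
As $n\to\infty$, uniformly in $G$, $(S_v)$ and $\ell$,
\[
\pr(\mbox{$G$ is $L$-colorable})\ \ge\ \exp[-ne^{-\ell}]-o(1).
\]
In particular, if $\ell=\log n+\omega(1)$ then $G$ is $L$-colorable w.h.p.\footnote{That is, with probability $1-o(1)$ as $n\to\infty$.}
\end{thm}

The bound is best possible for every $\ell=\ell(n)$. If $G=K_n$ and every $S_v$ is $[n]:=\{1,\ldots,n\}$, then each color must be sampled somewhere. For $\ell=\log n+O(1)$ this happens with probability $\exp[-ne^{-\ell}]+o(1)$, by the standard calculation at the end of Section~\ref{Matchings}, and other $\ell$ follow by monotonicity. The same holds for disjoint unions of $K_{D+1}$'s with $S_v=[D+1]$, provided $D=\omega(\log^2n)$. (We do not determine the best bound for a prescribed smaller $D$.)

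The subject begins with Assadi, Chen and Khanna \cite{ACK}, who showed that $\ell=O(\log n)$ suffices when each $S_v$ is $[\Delta_G+1]$, and derived sublinear coloring algorithms from this. Kahn and Kenney found the right constant, first for identical lists \cite{KK1} and then for arbitrary lists of a common size \cite{KK2}:

\begin{thm}[\cite{KK2}]\label{TKK}
Fix $\gd>0$. If $\Delta_G\le D$, every $s_v$ equals $D+1$, and $\ell\ge(1+\gd)\log n$, then $G$ is $L$-colorable w.h.p.
\end{thm}

They conjectured \cite[Conjecture~1.4]{KK2} that this remains true with $s_v=d_v+1$. They also suggested that $\gd=\omega(1/\log n)$ should be enough in Theorem~\ref{TKK}, a point left open even for identical lists. Theorem~\ref{Main} establishes both at once. For lists whose sizes follow the degrees, the following was known.

\begin{thm}
There are constants $C$ and $C_\eps$ for which each of the following implies that $G$ is $L$-colorable w.h.p.

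\noindent{\rm (a) (Alon and Assadi \cite{AA})} $S_v=[d_v+1]$ for all $v$ and $\ell\ge C\log n$; or $s_v\ge(1+\eps)d_v$ for all $v$ and $\ell\ge C_\eps\log n$.

\noindent{\rm (b) (Halld\'orsson, Kuhn, Nolin and Tonoyan \cite{HKNT})} $s_v=d_v+1$ for all $v$ and $\ell\ge C\log^2n$.
\end{thm}

\noindent
(See \cite{AY} for a version of (b) with unequal sample sizes.) Ashvinkumar and Kenney \cite{AK} conjectured that $O(\log n)$ suffices in (b). This too follows from Theorem~\ref{Main}, though we do not address their stronger conjecture on spread distributions.

Theorem~\ref{Main} also bounds small failure probabilities.

\begin{cor}
As $\ell\to\infty$, uniformly in $n$, $G$ and $(S_v)$,
\[
\pr(\mbox{$G$ is not $L$-colorable})\le(1+o(1))\,ne^{-\ell}.
\]
\end{cor}

\begin{proof}
We may assume $n\le e^\ell$. Apply Theorem~\ref{Main} to $j=\lceil e^\ell/n\rceil$ disjoint copies of $G$. Since $jne^{-\ell}\in[1,2]$, it gives $\pr(\mbox{$G$ is $L$-colorable})^j\ge\exp[-(1+o(1))jne^{-\ell}]$. Now take $j$th roots.
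\end{proof}

Section~\ref{Sketch} outlines the proof, says which ideas are borrowed, and gives the plan of the paper.

\section{Sketch}\label{Sketch}

By monotonicity in $\ell$ it is enough to prove Theorem~\ref{Main} when
\begin{equation}\label{ell}
\ell=\log n+O(1).
\end{equation}
Vertices with $s_v\le\ell$ can be colored greedily after all the others. So can those with $s_v>10n$, each of which fails with probability at most $10^{-\ell}=o(1/n)$. We delete these vertices, keeping the old value of $n$. Thus from now on
\begin{equation}\label{sv}
|V|\le n\qquad\mbox{and}\qquad \ell<s_v\le10n\quad\forall v.
\end{equation}

Write $N_v$ for the neighborhood of $v$. Let $B_v$ consist of $N_v\cup\{v\}$ and $s_v-d_v-1$ \emph{phantoms}, which are new elements belonging to no other $B_u$. So $|B_v|=s_v$. Fix absolute constants
\[
1\gg\theta\gg\gd\gg\eps\gg p\gg\beta\gg\eta>0,
\]
each sufficiently small in terms of those before it. A \emph{friend} of $v$ is a vertex $u\in B_v$ with $|B_u\triangle B_v|\le\eps s_v$, and $v$ is \emph{dense} if it has at least $(1-\eps)s_v$ friends. We use the following sparse-dense decomposition, proved at the end of this section. Such decompositions go back to Reed \cite{Reed}, and to \cite{AA} for unequal degrees.

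\begin{lemma}\label{Ldec}
There is a partition of $V$ into a set $V^*$ containing no dense vertex and \emph{clusters} $C$, each of which satisfies, with $m=|C|$:

\noindent{\rm (a)} $|B_v\triangle C|\le2\gd m$ for all $v\in C$;

\noindent{\rm (b)} $|B_v\triangle C|\le5\eps m$ for all but at most $4\eps m$ vertices $v\in C$;

\noindent{\rm (c)} $|B_w\triangle C|\ge\gd m/2$ for all $w\in V\sm C$.
\end{lemma}

Whenever a cluster $C$ is under discussion, $m=|C|$. Note that $m>\ell/(1+2\gd)$. For $v\in C$ set $e_v=|B_v\sm C|$ and $a_v=|C\sm B_v|$, so that
\begin{equation}\label{ea}
s_v=m+e_v-a_v\qquad\mbox{and}\qquad e_v,a_v\le2\gd m.
\end{equation}
Let $\bar e$ and $\bar a$ be the averages of these over $C$, and set
\[
t_C=\ell/4+m/\ell^2\quad(\le0.26m).
\]
Call $C$ \emph{early} if $\bar e>t_C$ and $\bar a<\eta^2t_C$, and \emph{late} otherwise. After coloring a small random set of vertices, we color $V^*$, then the early clusters, then the late ones. Only the late clusters contribute to the main term in Theorem~\ref{Main}.

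\mn\textbf{Sparse phase.}
The initial partial coloring creates \emph{slack}, meaning a surplus of available colors over uncolored neighbors. This is a standard device (see \cite{MR}). We take several ideas for unequal lists from \cite{AA,HKNT}, notably the separate treatment of heavy colors and the use of neighbors that are colored later as a source of slack. For degrees of order $\log n$ a single random trial is not reliable enough for a union bound, a difficulty met in \cite{KK1,KK2} by using the Local Lemma. We use the Moser--Tardos algorithm, which turns out to consume very few sampled colors.

We then color $V^*$ by letting vertices take colors from their neighbors, who must be recolored in turn. A random color displaces fewer than one neighbor on average (cf.\ \cite{CdS}). Normally only neighbors with shorter lists may be displaced, much as with the levels used for dynamic coloring in \cite{BCHN}. A vertex that has needed many samples is given priority, as in Robin Hood hashing \cite{CLM}. This procedure replaces the appeal to the Reed--Sudakov theorem in \cite{KK1,KK2}.

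\mn\textbf{Dense phase.}
An early cluster receives enough slack that Hall's condition is easy to check. For a late cluster we allow an arbitrary coloring outside, and reduce to counting unsampled colors by means of the switching lemma of \cite{KK1,KK2}. As in \cite{ACK,KK1,KK2}, if the cluster has many non-edges we must first save some colors, for instance by using them twice. Here we cannot spare even one sample per vertex for this purpose. We therefore find the savings through a small number of queries ``is $\gc\in L_v$?'', which leave the lists of uncolored vertices uniform on slightly smaller sets.

Section~\ref{Prelim} collects tools. The sparse phase is in Section~\ref{Sparse}, with the proof of Lemma~\ref{Lslack} deferred to Section~\ref{Resampling}. The dense phase is in Section~\ref{Clusters}, and its two supporting lemmas are proved in Sections~\ref{Process} and \ref{Matchings}.

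\mn\textbf{Usage.}
Asymptotic notation refers to $n\to\infty$ and is uniform over graphs, vertices and clusters. Implied constants may depend on $\theta,\ldots,\eta$ and on the constant in \eqref{ell}. We assume $n$ is large.

A \emph{draw} at $v$ is a uniform element of $S_v$, independent of all other choices. A random subset of $S_v$ that has size at most $j$ and a permutation-invariant law can be enlarged at random to a uniform $j$-subset. In particular we may regard a uniform $j$-subset as containing $j$ draws. SDR means system of distinct representatives.

\begin{proof}[Proof of Lemma~\ref{Ldec}]
For dense $v$ let $F(v)$ be its set of friends and let
\[
C(v)=\{u\in V:|B_u\triangle B_v|\le\gd s_v\}\supseteq F(v).
\]
Each $u\in C(v)\sm B_v$ has at least $(1-\eps-\gd)s_v$ neighbors in $F(v)$, while each member of $F(v)$ has at most $\eps s_v$ neighbors outside $B_v$. So $|C(v)\sm B_v|\le2\eps s_v$, and both $|C(v)\triangle B_v|$ and $|C(v)\sm F(v)|$ are at most $3\eps s_v$. The triangle inequality now gives (a)--(c) for $C(v)$, with the bound in (b) holding on $F(v)$.

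Take the clusters to be a maximal disjoint family of sets $C(v)$. If $v'$ is dense, then $C(v')$ meets some cluster $C(v)$, so $|B_v\triangle B_{v'}|\le\gd(s_v+s_{v'})\le3\gd s_v$. Then $|F(v)|+|F(v')|>|B_v\cup B_{v'}|$, so $v$ and $v'$ have a common friend. Hence $|B_v\triangle B_{v'}|\le3\eps s_v$ and $v'\in C(v)$.
\end{proof}

\section{Preliminaries}\label{Prelim}

We use the Chernoff bounds in the following form; see \cite[Ch.~2]{JLR} and \cite{DR}.

\begin{thm}\label{TCher}
If $Z$ is hypergeometric, or a sum of independent or negatively associated indicators, and $\E Z=\mu$, then for $x>0$,
\[
\pr(Z\le\mu-x)\le e^{-x^2/(2\mu)}\qquad\mbox{and}\qquad\pr(Z\ge x)\le(e\mu/x)^x.
\]
\end{thm}

A sum of successively revealed indicators whose conditional probabilities are all at most (at least) $q$ is stochastically at most (at least) the corresponding binomial. We will apply Theorem~\ref{TCher} to such sums without comment. We also need the following fact from \cite{DR}. If the r.v.s $\tau_u$ are independent and, for each value $\gc$, $f_\gc$ is a nondecreasing function of the set $\{u:\tau_u=\gc\}$, then the $f_\gc$'s are negatively associated.

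\begin{thm}[Moser and Tardos \cite{MT}]\label{TMT}
Let $\mathcal E$ be a finite family of events determined by finitely many independent variables. Write $E\sim F$ if $E\ne F$ and the two depend on a common variable. Suppose $\varrho,x_E\in(0,1)$ satisfy
\[
\pr(E)\le\varrho\,x_E\prod_{F\sim E}(1-x_F)\qquad\forall E\in\mathcal E.
\]
Sample all the variables and, as long as some event of $\mathcal E$ occurs, resample the variables of one such event. Then the probability that some variable is resampled $k$ or more times is at most $\varrho^k\sum_Ex_E/(1-x_E)$.
\end{thm}

\noindent
(The witness tree of the $k$th resampling of a variable has at least $k$ vertices, and the bound on the probability that such a tree occurs is in \cite[Sec.~4]{MT}.)

If $L$ is a uniform $\ell$-subset of an $s$-set and $B$ is a fixed $j$-subset, then
\begin{equation}\label{miss}
\pr(L\cap B=\emptyset)=\prod_{i=0}^{j-1}\Big(1-\frac{\ell}{s-i}\Big)\le(1-\ell/s)^j.
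\end{equation}

Call a family of pairs of sets $T_v\sub S_v$ ($v\in U$) \emph{standard} if $\nu:=|U|$ lies in $[\ell/2,n]$ and
\[
(1-4\theta)\nu\le|T_v|\le|S_v|\le(1+4\theta)\nu\qquad\forall v\in U.
\]
Given also sets $L_v\sub S_v$, we write $K(A)=\bigcup_{v\in A}(L_v\cap T_v)$ for $A\sub U$.

\begin{lemma}\label{Lexp}
Given a standard family, let the $L_v$'s be independent uniform $\ell'$-subsets of the $S_v$'s, where $\ell/2\le\ell'\le\ell$. With probability $1-o(1/n)$, $|K(A)|\ge|A|$ for all $A\sub U$ with $|A|\le0.9999\nu$.
\end{lemma}

\begin{proof}
Fix $A$ of size $a$ and reveal, one at a time, $\ell'$ draws at each of its vertices. While fewer than $a$ members of $K(A)$ have been found, a draw fails to find a new one with probability at most $(a+8\theta\nu)/((1-4\theta)\nu)\le a/\nu+13\theta=:q$. So the probability that some $a$-set has $|K(A)|<a$ is at most
\[
\binom{\nu}{a}\binom{a\ell'}{a}q^{a(\ell'-1)}\le\big[e^2\ell(\nu/a)q^{\ell'-1}\big]^a.
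\]
For $a\le\theta\nu$ the bracket is less than $n^{-2}$. For $\theta\nu<a\le0.9999\nu$ it is $n^{-\Omega(1)}$, and $a=\omega(1)$. Now sum over $a$.
\end{proof}

\section{Coloring $V^*$}\label{Sparse}

Let $k=\lceil\sqrt\ell\rceil$. Every vertex makes $k$ \emph{preliminary} draws. A vertex of $V^*$ has $\ell-k$ further draws, and a vertex $v$ of an early cluster has an independent uniform $(\ell-k)$-subset $L'_v$ of $S_v$. In both cases we may assume that all these colors lie in $L_v$. In late clusters the preliminary draws are dummies, independent of the $L_v$'s, as in \cite{KK1,KK2}.

Set $M_v=N_v$ for $v\in V^*$, and $M_v=(N_v\cup C)\sm\{v\}$ for $v$ in a cluster $C$. Then $u\in M_v$ iff $v\in M_u$, and $|M_v\cup\{v\}|\le1.1s_v$. The \emph{level} of $v$ is $h(v)=\lfloor\ell^3\log s_v\rfloor$. By \eqref{sv} there are at most $2\ell^4$ levels. Say $u$ is \emph{far above} $v$ if $s_u>\ell^2s_v$. The \emph{idle} elements of $B_v$ are its phantoms and its vertices far above $v$. Let
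\[
U_v=\{u\in M_v:h(u)\ge h(v),\ s_u\le\ell^2s_v\},
\]
and note that
\begin{equation}\label{Uv}
s_u\ge(1-\ell^{-3})s_v\ \ \forall u\in U_v,\qquad\mbox{whence}\qquad\sum_{u\in U_v}1/s_u\le2.
\end{equation}

Set $t_v=s_v$ for $v\in V^*$, and $t_v=t_C$ for $v$ in an early cluster $C$. In either case
\begin{equation}\label{tv}
t_v\ge(\ell+s_v/\ell^2)/4.
\end{equation}
With $\alpha=\eps/8$, call such a vertex \emph{promising} if one of the following holds.

\mn(P1) $\sum_{u\in U_v}|S_u\sm S_v|/s_u\ge\beta t_v$.

\mn(P2) There is $W\sub N_v$ with $|W|\ge\alpha t_v$ such that each $w\in W$ has $s_w\le2s_v$ and $|\{u\in U_v\sm B_w:s_u\le2s_v\}|\ge\alpha s_v$.

\begin{lemma}\label{Lprom}
{\rm (a)} Each $v\in V^*$ is promising or has $|B_v\sm U_v|\ge\eps s_v/16$.

\noindent{\rm (b)} In each early cluster, at least $\gd m/40$ vertices $v$ are promising or have at least $t_v/8$ idle elements in $B_v$.
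\end{lemma}

\begin{proof}
Since $|S_u\sm S_v|\ge s_u-s_v$, failure of (P1) implies
\begin{equation}\label{fewlong}
|\{u\in U_v:s_u\ge(1+x)s_v\}|\le2\beta t_v/x\qquad\forall x\in(0,1].
\end{equation}

(a) Suppose (P1) fails and $|B_v\sm U_v|<\eps s_v/16$. Let $U'=\{u\in U_v:s_u<(1+\eps/2)s_v\}$. By \eqref{fewlong}, $|B_v\sm U'|\le\eps s_v/8$. Since $v$ is not dense, the set $W$ of its non-friends in $U'$ has size at least $\alpha s_v$. For $w\in W$,
\[
2|B_v\sm B_w|=|B_v\triangle B_w|+s_v-s_w>\eps s_v/2,
\]
so $|U'\sm B_w|\ge\eps s_v/8$. Thus (P2) holds.

(b) Write $t=t_C$, and let $C_0$ consist of $\lceil\gd m/20\rceil$ vertices of $C$ with the smallest values of $s_v$. By Lemma~\ref{Ldec}(b), at least $\gd m/40$ of these have $s_v\le(1+5\eps)m$. Let $v$ be such a vertex, with fewer than $t/8$ idle elements and violating (P1). We show that it satisfies (P2).

If $e_v<t/2$, then \eqref{ea} gives $\sum_{u\in C}(s_u-s_v)\ge m(\bar e-\bar a-t/2)\ge0.4tm$. This implies (P1), since each $u\in C$ with $s_u>s_v$ lies in $U_v$ and has $s_u\le2m$. So $e_v\ge t/2$, and by \eqref{fewlong} the set
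\[
W=\{w\in N_v\sm C:s_w<(1+\gd/8)s_v\}
\]
has size at least $t/2-t/8-16\beta t/\gd\ge\alpha t$. For $w\in W$ we have $s_w\le(1+\gd/4)m$, so Lemma~\ref{Ldec}(c) gives
\[
2|C\sm B_w|=|B_w\triangle C|+m-s_w\ge\gd m/4.
\]
Hence $|C\sm(C_0\cup B_w)|\ge\alpha s_v$. Every $u\in C\sm C_0$ lies in $U_v$ and has $s_u\le2s_v$, so (P2) holds.
\end{proof}

The next lemma is proved in Section~\ref{Resampling}.

\begin{lemma}\label{Lslack}
W.h.p.\ there are $X\sub V$ and a proper coloring $\gs_0$ of $G[X]$ from the preliminary draws such that
\begin{equation}\label{thinX}
|X\cap(M_v\cup\{v\})|\le\eps^2s_v\qquad\forall v\in V
\end{equation}
and, with $g_v:=|X\cap M_v|-|\gs_0(X\cap M_v)\cap S_v|$,
\begin{equation}\label{gain}
g_v\ge\eta t_v\qquad\mbox{for all promising $v$.}
\end{equation}
\end{lemma}

Fix such $X$ and $\gs_0$. The vertices of $X$ outside the late clusters keep their colors for good. Those in late clusters are regarded as uncolored, but remain members of $X$.

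We now color $V'=V^*\sm X$. For $v\in V'$ let $T_v=S_v\sm\gs_0(X\cap N_v)$, so that $|T_v|=|B_v\sm X|+g_v$. Since $g_v\ge0$, Lemmas~\ref{Lprom}(a) and \ref{Lslack} give
\begin{equation}\label{Tv}
|T_v|\ge(1-\eps^2)s_v,\qquad|T_v|>|N_v\cap V'|,\qquad|T_v|\ge|U_v\cap V'|+\eta s_v.
\end{equation}
In the rest of this section, ``neighbor'' means neighbor in $V'$.

\mn\textbf{Procedure.}
At the start all vertices of $V'$ are uncolored and none is \emph{protected}. We make $R=\lceil20/\eta\rceil$ \emph{sweeps}. A sweep goes through the levels in decreasing order. On reaching a level, it \emph{visits} in turn those vertices of the level that are uncolored at that moment. A visit to $v$ goes as follows.

\begin{itemize}
\item[(i)] Make up to $\lfloor\ell/4\rfloor$ new draws at $v$, stopping at the first that lies in $T_v$ and is not the current color of a neighbor that is protected or has level at least $h(v)$.
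\item[(ii)] If (i) finds nothing, make up to $\lfloor\ell/4\rfloor$ more, stopping at the first that lies in $T_v$ and is not the color of a protected neighbor.
\item[(iii)] Give $v$ the color found, and \emph{evict} (uncolor) all neighbors having that color. If the visit used more than $k$ draws, declare $v$ protected.
\end{itemize}

\noindent
We \emph{abandon} the procedure if (ii) finds nothing. We also abandon it if a vertex $v$ about to be visited has more than $\eta s_v/4$ protected neighbors, or more than $\eta s_v/4$ neighbors that are far above it and have colors in $S_v$.

\medskip
The coloring is always proper. A protected vertex is never evicted, so no vertex needs more than $Rk+\ell/2\le\ell-k$ draws. By \eqref{Tv}, in any visit that takes place,
\begin{equation}\label{accept}
\mbox{each draw in (i) is accepted with probability at least $\eta/2$,}
\end{equation}
and each draw in (ii) is rejected with probability at most $\eps^2+\eta/4<\eps$.

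\begin{claim}
W.h.p.\ the procedure is not abandoned.
\end{claim}

\begin{proof}
The probability that (ii) ever finds nothing is at most $Rn\eps^{\lfloor\ell/4\rfloor}=o(1)$. Now fix $v$. Its neighbors are visited at most $Rs_v$ times in all, and by \eqref{accept} each visit ends in protection with conditional probability at most $(1-\eta/2)^k=o(1)$. Its neighbors far above it have at most $\ell s_v$ draws in all, and each lands in $S_v$ with probability at most $\ell^{-2}$. So each of the two counts in question is dominated by a binomial with mean $o(s_v)$. By Theorem~\ref{TCher} it exceeds $\eta s_v/4$ with probability $e^{-\omega(s_v)}=o(1/n)$.
\end{proof}

Let $Y$ be the current number of uncolored vertices of $V'$, set to $0$ once the procedure is abandoned. Consider a visit to $v$, and condition on the history and on which of (i), (ii) finds the color. Let $P$ be the set of neighbors whose colors are forbidden in that step. The new color is uniform on a set of size at least $|T_v|-|P|>|N_v\cap V'|-|P|$, and no member of $P$ is evicted. Thus
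\begin{equation}\label{evict}
\mbox{the conditional expected number of evictions is less than $1$.}
\end{equation}
So $Y$ is a supermartingale. If $y_i$ is its expectation at the start of sweep $i$, then the expected number of visits in that sweep is at most $y_i$ for each level.

A vertex that is uncolored at the end of a sweep was evicted after its level was reached. It was therefore evicted by a vertex of the same or a lower level, in a visit that used (ii). So \eqref{accept} and \eqref{evict} give
\[
y_{i+1}\le2\ell^4(1-\eta/2)^{\lfloor\ell/4\rfloor}y_i\le n^{-\eta/10}y_i.
\]
After $R$ sweeps, $\E Y\le1/n$. With the claim, this shows that w.h.p.\ all of $V^*$ is colored.

\section{Resampling}\label{Resampling}

Here we prove Lemma~\ref{Lslack}. Order $V$ so that $s_u$ is nonincreasing, and let $N_u^-$ be the set of neighbors of $u$ that precede it. Then
\begin{equation}\label{earlier}
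\sum_{x\in N_u^-}1/s_x\le1.
\end{equation}
Let the variables $\tau_u$ ($u\in V$) be independent, with $\tau_u$ equal to a draw at $u$ with probability $p$ (in which case $u$ is \emph{active}) and blank otherwise. Let $X$ be the set of active $u$ with $\tau_x\ne\tau_u$ for all $x\in N_u^-$, and let $\gs_0=\tau|_X$. This coloring is proper. We will attach at most four \emph{bad events} to each vertex, in such a way that \eqref{thinX} and \eqref{gain} hold if none occurs, and then apply Theorem~\ref{TMT}.

To every $v$ attach the event $D_v$ that $M_v\cup\{v\}$ contains more than $\eps^2s_v$ active vertices. Since $p\ll\eps$, Theorem~\ref{TCher} gives
\begin{equation}\label{pD}
\pr(D_v)\le e^{-10s_v}.
\end{equation}

Now fix a promising $v$ and write $t=t_v$. A \emph{pattern} is a pair $(J,\gc)$ in which $J\sub M_v$ is an independent set with no member far above $v$, $\gc\in\bigcap_{u\in J}S_u$, and $|J|$ is $2$ if $\gc\in S_v$ and $1$ otherwise. Its \emph{weight} is $\prod_{u\in J}(p/s_u)$. A family of patterns is \emph{thin} if, for each $\gc$, the sum of $1/s_u$ over the vertices $u$ that occur in its patterns of color $\gc$ is at most $3$.

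\begin{claim}
One of the following holds.

\noindent(A) There is a thin family of patterns of total weight $\mu\ge4\eta t$.

\noindent(B) There are $W'\sub N_v$ and a set $\Gamma$ of colors such that $|W'|\ge\alpha t/2$, $|\Gamma|\le10^{-4}p|W'|$, and $|S_w\cap\Gamma|\ge s_w/2$ for all $w\in W'$.
\end{claim}

\begin{proof}
If (P1) holds, take the patterns $(\{u\},\gc)$ with $u\in U_v$ and $\gc\in S_u\sm S_v$. Their total weight is at least $p\beta t$, and they form a thin family by \eqref{Uv}.

Otherwise take $W$ as in (P2), and let $U'=\{u\in U_v:s_u\le2s_v\}$. Failure of (P1), with \eqref{Uv} and \eqref{tv}, gives
\[
\sum_{u\in U'}|S_v\sm S_u|=\sum_{u\in U'}\big(|S_u\sm S_v|+s_v-s_u\big)\le2\beta ts_v+1.1s_v^2\ell^{-3}\le3\beta ts_v.
\]
Call $\gc\in S_v$ \emph{rare} if it is missing from $S_u$ for more than $\alpha s_v/2$ vertices $u\in U'$. There are at most $6\beta t/\alpha\le6\beta|W|/\alpha^2$ rare colors. Call any color $\gc$ \emph{heavy} if $\rho_\gc:=\sum\{1/s_w:w\in W,\gc\in S_w\}$ exceeds $1/\beta$. There are at most $\beta|W|$ heavy colors. Let $\Gamma$ be the set of rare or heavy colors, so $|\Gamma|\le7\beta|W|/\alpha^2$.

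If at least half the vertices $w\in W$ have $|S_w\cap\Gamma|\ge s_w/2$, then (B) holds, since $\beta\ll p,\alpha$. If not, then $\sum_{\gc\notin\Gamma}\rho_\gc\ge|W|/4$. For each $\gc\notin\Gamma$ choose a maximal $W_\gc\sub\{w\in W:\gc\in S_w\}$ with $\sum_{w\in W_\gc}1/s_w\le1$. This sum is at least $\min\{\rho_\gc,1/2\}\ge\beta\rho_\gc/2$.

For $w\in W_\gc$ take the pattern $(\{w\},\gc)$ if $\gc\notin S_v$. If $\gc\in S_v$, take all patterns $(\{u,w\},\gc)$ with $u\in U'\sm B_w$; there are at least $\alpha s_v/2$ of these, since $\gc$ is not rare. In either case the patterns taken for $(w,\gc)$ have total weight at least $\alpha p^2/(4s_w)$. Each pattern is taken at most twice, so the resulting family has weight at least
\[
\frac12\cdot\frac{\alpha p^2}{4}\cdot\frac\beta2\cdot\frac{|W|}{4}\ge4\eta t.
\]
It is thin by \eqref{Uv} and the choice of $W_\gc$.
\end{proof}

\noindent\emph{Bad events when {\rm (A)} holds.}
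Fix a family as in (A). One of its patterns $(J,\gc)$ \emph{appears} if $\tau_u=\gc$ for all $u\in J$. It is \emph{spoiled by $x$} if it appears, $x\in\bigcup_{u\in J}N_u^-$, and $\tau_x=\gc$. (Here $x\notin J$, since $J$ is independent.) Let $Z_0$ be the number of colors for which some pattern appears. Let $Z_1$ (resp.\ $Z_2$) be the number for which some pattern is spoiled by an $x$ with $s_x\le\ell^3s_v$ (resp.\ $s_x>\ell^3s_v$). Every color makes a nonnegative contribution to $g_v$, and a color with a pattern that appears and is not spoiled contributes at least $1$. So $g_v\ge Z_0-Z_1-Z_2$.

Among the vertices in patterns of color $\gc$, the set of those with $\tau_u=\gc$ equals a given $J$ with probability at least $1-3p$ times the weight of $(J,\gc)$, by thinness. Hence $(1-3p)\mu\le\E Z_0\le\mu$. By \eqref{earlier}, $\E Z_1\le2p\mu$. Since vertices in patterns have degree less than $\ell^2s_v$, $\E Z_2\le2p\mu/\ell$. Each $Z_i$ is a sum of negatively associated indicators, one for each color, so Theorem~\ref{TCher} gives
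\begin{equation}\label{pA}
\pr(Z_0<\mu/2)\le e^{-\mu/10},\quad\pr(Z_1>\mu/8)\le e^{-\mu/10},\quad\pr(Z_2>\mu/8)\le\ell^{-\mu/8}.
\end{equation}
Attach these three events to $v$. If none occurs then $g_v\ge\mu/4\ge\eta t$.

\mn\emph{The bad event when {\rm (A)} fails.}
Take $W'$ and $\Gamma$ as in (B). Attach to $v$ the event that each $w\in W'$ has at most $\eps^2s_w$ active vertices in $N_w^-$, and yet fewer than $p|W'|/8$ vertices $w\in W'$ satisfy
\begin{equation}\label{keep}
w\in X\quad\mbox{and}\quad\tau_w\in\Gamma.
\end{equation}
Reveal the variables in our order. If $w$ has at most $\eps^2s_w$ active vertices in $N_w^-$, then it satisfies \eqref{keep} with conditional probability at least $p/4$. So the bad event has probability at most
\begin{equation}\label{pB}
e^{-p|W'|/32},
\end{equation}
and we note that $p|W'|\ge10^4|\Gamma|\ge5000\ell$. If neither this event nor any $D_w$ occurs, then $g_v\ge p|W'|/8-|\Gamma|\ge\eta t$.

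\mn\emph{Applying Theorem~\ref{TMT}.}
Discard bad events of probability zero, and set $r_v=\ell+s_v/\ell^2$. By \eqref{tv}, \eqref{pD}, \eqref{pA} and \eqref{pB}, each bad event $E$ attached to $v$ has
\begin{equation}\label{pE}
\pr(E)\le e^{-\eta r_v/10}.
\end{equation}
Call $E$ \emph{weak} if $\pr(E)>n^{-9}$. A weak event must be one of the first two in \eqref{pA}, and by \eqref{pE} its vertex has $s_v\le\ell^4$. So weak events depend only on variables $\tau_x$ with $s_x\le\ell^7$. Call these variables \emph{small}.

If an event attached to $v$ depends on $\tau_x$, then $x\in N_u^-\cup\{u\}$ for some $u\in M_v\cup\{v\}$, and this $u$ has $s_u\le s_x$. So the event depends on $O(s_v\ell^7)$ small variables, and each small variable affects $O(\ell^{14})$ events. Set $x_E=\pr(E)^{1/3}$. For $E$ attached to $v$, treating weak events separately gives
\[
\sum_{F\sim E}x_F\le4n\cdot n^{-3}+O(s_v\ell^{21})e^{-\eta\ell/30}=o(r_v).
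\]
Thus $\prod_{F\sim E}(1-x_F)\ge e^{-o(r_v)}\ge\pr(E)^{1/3}$, and Theorem~\ref{TMT} applies with $\varrho=e^{-\eta\ell/30}$. Since $n\varrho^k=o(1)$, w.h.p.\ no variable is resampled $k$ times. In that case the algorithm stops with no bad event occurring, having used at most $k$ draws at each vertex. This proves Lemma~\ref{Lslack}.\qed

\section{Clusters}\label{Clusters}

We color the clusters one at a time, the early ones first. The sets $L'_v$ of an early cluster, and the lists $L_v$ of a late one, are not examined until its turn.

\mn\textbf{Early clusters.}
If $u$ is far above $v$, then $\pr(L_u\cap S_v\ne\emptyset)\le1/\ell$. So by Theorem~\ref{TCher} and \eqref{tv} the following holds w.h.p.
\begin{equation}\label{idle}
\parbox{0.82\textwidth}{If $v$ is in an early cluster and $B_v$ has at least $t_v/8$ idle elements, then at most half of them are vertices $u$ with $L_u\cap S_v\ne\emptyset$.}
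\end{equation}

Consider an early cluster $C$ at its turn. Let $t=t_C$, $U=C\sm X$ and $\nu=|U|$. By \eqref{thinX}, $\nu\ge(1-2\eps^2)m$. For $v\in U$ let $T_v$ be the set of colors of $S_v$ not now used on $M_v$. The colored vertices of $M_v$ lie in $(C\cap X)\cup(B_v\sm C)$, a set of size $s_v-\nu+a_v$ that contains $X\cap M_v$. So $|T_v|\ge\nu-a_v$, and the pairs $T_v\sub S_v$ form a standard family.

This bound on $|T_v|$ improves by $g_v$, since each vertex of $X$ has its $\gs_0$-color or is uncolored. It improves by $t/16$ for $v$ as in \eqref{idle}. So, by Lemmas~\ref{Lprom}(b) and \ref{Lslack}, \eqref{idle} implies
\begin{equation}\label{surplus}
|T_v|\ge\nu-a_v+\eta t\quad\mbox{for at least $\gd m/50$ vertices $v\in U$.}
\end{equation}
We show that, given any history for which \eqref{surplus} holds, the sets $L'_v\cap T_v$ ($v\in U$) have an SDR with probability $1-o(1/n)$. (We do not condition on \eqref{idle}.) It follows that w.h.p.\ all early clusters are colored.

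Define $K(A)$ using the sets $L'_v$. By Lemma~\ref{Lexp} we need only check Hall's condition for sets $A\sub U$ of size $\nu-j>\nu/2$. Set $z=\lceil(j+\eta t)/2\rceil$. We claim that
\begin{equation}\label{room}
|T_v|\ge|A|+z\quad\mbox{for at least $\gd m/200$ vertices $v\in A$.}
\end{equation}
Since $\bar a<\eta^2t$, all but at most $2\eta m$ vertices of $C$ have $a_v\le\eta t/2$. If $j\le\gd m/200$, then at least $\gd m/200$ of these lie in $A$ and satisfy the bound in \eqref{surplus}, giving \eqref{room}. If $j>\gd m/200$, then $j\ge2\eta t$, and all of them that lie in $A$ have $|T_v|\ge|A|+j-\eta t/2$, which again gives \eqref{room}.

The vertices in \eqref{room} supply $Q\ge\gd m\ell/300$ draws. When $i<|A|$ members of $K(A)$ have been found, the next draw finds a new one with probability at least $(|A|+z-i)/(2m)$. So $\pr(|K(A)|<|A|)$ is at most the probability that $Q$ independent uniform elements of $[2m]$ miss at least $z$ members of $[|A|+z]$. This is at most
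\[
\binom{2m}{z}e^{-zQ/(2m)}\le\big[(2em/z)e^{-\gd\ell/600}\big]^z.
\]
Since $j\le2z\le4m$, there are at most $(2em/z)^{2z}$ choices for $A$ of this size. Finally $m/z=O(\ell^2)$ and $z=\Omega(\ell)$, so the sum over all $j$ and $A$ is $n^{-\omega(1)}$.

\mn\textbf{Late clusters.}
We show that for a late cluster $C$ and any partial coloring of $V\sm C$,
\begin{equation}\label{goal}
\pr(\mbox{the coloring does not extend to $C$})\le1-\exp[-me^{-\ell}]+o(m/n).
\end{equation}
The sizes of the late clusters sum to at most $n$, so multiplying their conditional probabilities of success gives Theorem~\ref{Main}. Our main tool is the next lemma, proved in Section~\ref{Matchings}.

\begin{lemma}\label{Lmatch}
Let $T_v\sub S_v$ $(v\in U)$ be a standard family, with $\nu=|U|$, and let the $L_v$'s be independent uniform $\ell$-subsets of the $S_v$'s. Suppose $r\ge0$ is an integer such that $|T_v|\ge\nu+r$ for at least $0.99\nu$ vertices $v$. Set
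\[
\mu=\sum_{i=1}^{\nu+r}\ \prod_{v:|T_v|\ge i}(1-\ell/|S_v|).
\]
Then the probability that the sets $L_v\cap T_v$ have no SDR is

\noindent{\rm (a)} at most $\mu^{r+1}/(r+1)!+o(\nu/n)$;

\noindent{\rm (b)} at most $1-e^{-\mu}+o(\nu/n)$, provided $\mu=O(\nu/n)$.
\end{lemma}

Let $t=t_C$, and for $v\in C$ let $T_v$ be the set of colors of $S_v$ not used on $N_v$. Then $|T_v|\ge s_v-e_v=m-a_v$, so we have a standard family. Let $\phi(s)=\ell/s+\ell^2/(2s^2)$ and $\phi_v=\phi(s_v)$. Then
\begin{equation}\label{phi}
1-\ell/s_v\le e^{-\phi_v}\qquad\mbox{and}\qquad0.99\ell/m\le\phi_v\le2\ell/m.
\end{equation}
Set $\lambda=\sum_{v\in C}\phi_v$. The reason for our choice of $t_C$ is that
\begin{equation}\label{lambda}
\bar a<\eta^2t\quad\Longrightarrow\quad\lambda\ge\ell-1/\ell.
\end{equation}
Indeed, since $C$ is late, the hypothesis gives $\bar e\le t$. As $\phi$ is convex and decreasing,
\[
\lambda\ge m\phi(m+t)\ge\ell-\frac{\ell t}{m}+\frac{\ell^2}{2(1.26)^2m}\ge\ell-\frac1\ell.
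\]

Let $\pee$ be the set of colors that lie in $T_v$ for at least $m/1000$ vertices $v\in C$. There are three cases.

\mn\emph{Case 1: $\bar a\le(\log m)/(200\ell)$.}
Here $\bar a\le0.01$, so Lemma~\ref{Lmatch} applies with $U=C$ and $r=0$. Let $\kappa_i=\sum\{\phi_v:|T_v|<i\}$ for $i\in[m]$. Then $\sum\kappa_i\le\sum a_v\phi_v\le(\log m)/100$, and \eqref{lambda} gives
\[
\mu\le e^{-\lambda}\sum_ie^{\kappa_i}\le e^{-\lambda}\big(m-1+e^{\sum\kappa_i}\big)\le(1+o(1))me^{-\ell}.
\]
So \eqref{goal} follows from Lemma~\ref{Lmatch}(b).

\mn\emph{Case 2: $|\pee|\ge(1+\theta)m$.}
By Lemma~\ref{Lexp} it is enough to check Hall's condition for $A\sub C$ with $|A|>0.9999m$. Each color of $\pee$ lies in $T_v$ for at least $m/2000$ vertices of such an $A$. If $|K(A)|<|A|$, then $K(A)$ misses some $B\sub\pee$ with $|B|\ge\theta m$. Since $|\pee|\le2000m$, \eqref{miss} bounds the probability that such a pair $(A,B)$ exists by
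\[
2^{2001m}\exp\Big[-\theta m\cdot\frac{m}{2000}\cdot\frac{\ell}{2m}\Big]=o(1/n).
\]

\mn\emph{Case 3: $\bar a>(\log m)/(200\ell)$ and $|\pee|<(1+\theta)m$.}
Let $H$ be the complement of $G[C]$. It has $\bar am/2$ edges and maximum degree at most $2\gd m$. Set
\[
g=\lceil1000\bar a\rceil,\quad\xi=\log(n/m)+\sqrt\ell\ \ (\le2\ell),\quad Q=\lceil20(g+\xi)m/\ell\rceil,\quad b=\lceil\theta\ell\rceil.
\]

The following process maintains the set $U$ of uncolored vertices of $C$ and sets $T'_v\sub S'_v$ for $v\in U$, starting from $C$, $T_v$ and $S_v$. Each color it uses is deleted from all the sets $T'_v$. A \emph{query} at $w$ asks whether a given $\gc\in T'_w$ lies in $L_w$. If the answer is no, $\gc$ is deleted from $S'_w$ and $T'_w$. To \emph{test} $w$ against a set of colors is to query $b$ of them in turn, stopping at the first yes. A vertex of $U$ is \emph{live} if it has had at most $\theta m$ queries.

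\mn\textbf{Process.} Perform rounds as follows until $g$ \emph{savings} have been made.
\begin{itemize}
\item[(I)] If some live $w$ has $|T'_w\sm\pee|\ge b$, test one such $w$ against $T'_w\sm\pee$. On a yes, give $w$ that color; this is a saving.
\item[(II)] If there is no such $w$, choose $x\in U$ with the most live $H$-neighbors and reveal $L_x$. If $L_x\cap T'_x$ contains a color outside $\pee$, give it to $x$; this is a saving. Otherwise test the live $H$-neighbors $w$ of $x$ in turn, each against $L_x\cap T'_x\cap T'_w$. At the first yes, give that color to both $x$ and $w$ and end the round; this is a saving. If there is no yes, give $x$ any color from $L_x\cap T'_x$ and call the round \emph{futile}.
\end{itemize}
The process \emph{fails} if it calls for more than $Q$ queries, if in (II) $x$ has no live $H$-neighbor, or if it calls for a test against fewer than $b$ colors.

\begin{lemma}\label{Lsucc}
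The process fails with probability $o(m/n)$. The number $y$ of vertices it colors satisfies $y\le2g+O(\xi m/\ell^2)$ and $y\le\theta m$. At all times $|T'_v|\ge(1-4\theta)m$ for all $v\in U$.
\end{lemma}

This is proved in Section~\ref{Process}. Condition on a run that does not fail, and let $\nu=|U|=m-y$. The pairs $T'_v\sub S'_v$ form a standard family. Vertices of $U$ have given only negative answers, so their lists are independent uniform $\ell$-subsets of the sets $S'_v$. An SDR for the sets $L_v\cap T'_v$ completes the coloring of $C$.

For $v\in U$ let $q_v$ be the number of queries made at $v$. Let $f_v$ be the number of colors of $T_v$ used in savings that colored a single vertex. The process used at most $y-g+f_v$ colors of $T_v$, so
\begin{equation}\label{after}
|T'_v|\ge\nu+g-(a_v+f_v+q_v).
\end{equation}
Colors used in single-vertex savings lie outside $\pee$, so $\sum(a_v+f_v)\le gm/500$. Hence at most $0.008m$ vertices have $a_v+f_v>g/4$. Each $q_v$ is a multiple of $b$, so at most $Q/\max\{b,g/4\}=O(m/\ell)$ vertices have $q_v>g/4$. Thus Lemma~\ref{Lmatch} applies to the sets $T'_v\sub S'_v$ with $r=\lceil g/2\rceil\ge1$. Note that $\nu+r\le m$, since $y\ge g$.

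To estimate $\mu$, let $\lambda'=\sum_{v\in U}\phi_v\ge0.98\ell$, and let $\kappa_i=\sum\{\phi_v:v\in U,|T'_v|<i\}$ for $i\in[\nu+r]$. By \eqref{phi} and \eqref{after},
\[
\kappa_i\le\ell/50\qquad\mbox{and}\qquad\sum\kappa_i\le(2\ell/m)(gm/500+Q)=O(g\ell).
\]
Using $|S'_v|\le s_v$ and $e^{\kappa_i}\le1+\kappa_ie^{\ell/50}$, we get
\begin{equation}\label{mu}
\mu\le e^{-\lambda'}\sum_ie^{\kappa_i}\le me^{-\lambda'}+o(gn^{-0.9}).
\end{equation}

If $\mu\le gn^{-0.9}$, then $\mu^{r+1}/(r+1)!\le(2en^{-0.9})^{r+1}=o(1/n)$, and Lemma~\ref{Lmatch}(a) gives \eqref{goal}.

Otherwise \eqref{mu} gives $gn^{-0.9}<\mu\le(1+o(1))me^{-\lambda'}$, so $g=O(mn^{-0.08})$. In particular $\bar a<\eta^2t$. By \eqref{lambda} and Lemma~\ref{Lsucc},
\[
\lambda'\ge\lambda-2\ell y/m\ge\ell-o(1)-O(\xi/\ell),
\]
and so $\mu=O(m/n)$. If $m\le n/\ell$, then $\mu^{r+1}\le\mu^2=o(m/n)$ and we again use Lemma~\ref{Lmatch}(a). If $m>n/\ell$, then $\xi=o(\ell)$, so $\mu\le(1+o(1))me^{-\ell}$ and we use Lemma~\ref{Lmatch}(b). This proves \eqref{goal} and, given Lemmas~\ref{Lmatch} and \ref{Lsucc}, Theorem~\ref{Main}.

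\section{Proof of Lemma~\ref{Lsucc}}\label{Process}

We first show by induction that at the start of each round
\begin{equation}\label{edges}
\mbox{at least $\bar am/4$ edges of $H[U]$ have a live end.}
\end{equation}
When \eqref{edges} holds, the vertex $x$ in (II) has at least $\max\{1,\bar a/4\}=\Omega(g)$ live $H$-neighbors, so a futile round makes $\Omega(g\ell)$ queries. Hence, if \eqref{edges} has held so far, the number $f$ of futile rounds satisfies
\begin{equation}\label{futile}
f=O(Q/(g\ell))=O(\xi m/\ell^2)=O(m/\ell).
\end{equation}
The number of vertices that have had more than $\theta m$ queries is at most $d:=Q/(\theta m)=O(1+\bar a/\ell)$.

Now count the edges of $H$ that are not as in \eqref{edges}. At most $2(g-1)\cdot2\gd m\le4000\gd\bar am$ of them meet a vertex colored in a saving. At most $Q/b$ join the vertex $x$ of a futile round to a vertex that was live when that round began, and at most $fd$ join it to a vertex of $U$ that was not. The rest join two vertices of $U$ that are not live, so number at most $d^2$. Since $\bar a\ell\to\infty$ in Case~3,
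\[
Q/b+fd+d^2=O(m/\ell+\bar am/\ell^2)=o(\bar am).
\]
As $H$ has $\bar am/2$ edges, \eqref{edges} follows.

In particular $x$ always has a live $H$-neighbor. We have $y\le2g+f$ and $g\le2000\gd m+1$, so \eqref{futile} gives both bounds on $y$. A vertex has at most $\theta m+b$ queries, so
\[
|T'_v|\ge(1-2\gd)m-y-(\theta m+b)\ge(1-4\theta)m.
\]

It remains to bound the probabilities of the other two kinds of failure. At the start of a round of type (II), each live $w$ has $|T'_w\sm\pee|<b$, whence $|\pee\sm T'_w|\le7\theta m$. Also $|S'_x\sm T'_x|\le5\theta m$, and $L_x$ is a uniform $\ell$-subset of $S'_x$. By Theorem~\ref{TCher},
\[
\pr\big(|L_x\cap((\pee\sm T'_w)\cup(S'_x\sm T'_x))|\ge\ell/2\big)\le(48e\theta)^{\ell/2}<n^{-4}.
\]
So with probability at least $1-n^{-2}$ this never happens. Tests in (II) are made only when $L_x\cap T'_x\sub\pee$, and then $|L_x\cap T'_x\cap T'_w|>\ell/2\ge b$.

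Finally, each query is answered yes with conditional probability $\ell/|S'_w|\ge\ell/(2m)$, and each yes is a saving. So the probability that $Q$ queries are not enough is at most the probability that a binomial with mean $Q\ell/(2m)\ge10(g+\xi)$ is less than $g$. This is at most $e^{-\xi}=o(m/n)$.\qed

\section{Matchings}\label{Matchings}

We begin with the switching lemma of Kahn and Kenney (\cite[Lemma~7.1 and Corollary~9.2]{KK2}; see also \cite{KK1}), and include a proof for completeness.

\begin{lemma}\label{Lswitch}
For $v\in U$ let $K_v$ be a uniform $k_v$-subset of a finite set $T_v$, these choices being independent. The probability that $(K_v)$ has an SDR does not increase if each $T_v$ is replaced by $[|T_v|]$.
\end{lemma}

\begin{proof}
Take the colors to be positive integers. It is enough to treat one shift: for some $\gc<\gc'$, replace $\gc'$ by $\gc$ in $T_v$ and $K_v$ whenever $T_v$ contains $\gc'$ but not $\gc$. Before the shift, let $A$ (resp.\ $P$) be the set of $v$ with $\gc\in K_v$ and $\gc'\in T_v$ (resp.\ $\gc'\notin T_v$). Define $A'$ and $P'$ in the same way with $\gc$ and $\gc'$ interchanged.

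Fix the sets $K_v\sm\{\gc,\gc'\}$. Let $F(I,J)$ be the indicator that there is an SDR when $\gc$ is available exactly on $I$ and $\gc'$ exactly on $J$. Exchanging $A$ and $A'$ while keeping everything else fixed preserves the distribution. So it is enough to show
\[
F(A\cup P\cup P',A')+F(A'\cup P\cup P',A)\le F(A\cup P,A'\cup P')+F(A'\cup P,A\cup P').
\]
The function $F$ is symmetric and satisfies $F(I\cup I',J)=\max\{F(I,J),F(I',J)\}$. So the right side is positive whenever the left side is.

Suppose then that the left side is $2$ and, without loss of generality, that $F(A\cup P,A'\cup P')=0$. This forces $F(P,A)=F(P',A')=1$. So there are matchings $M$ and $M'$ from $U$ to the other colors that miss exactly a pair $\{v,w\}\sub A\cup P$ and a pair $\{v',w'\}\sub A'\cup P'$, respectively. The assumption $F(A\cup P,A'\cup P')=0$ excludes missing fewer vertices, and also shows that the two pairs are disjoint. Switch $M$ along the path of $M\cup M'$ that starts at $v$. The new matching misses only $w$ and at most one of $v',w'$. Thus $F(A\cup P,A'\cup P')=1$, a contradiction.
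\end{proof}

\begin{proof}[Proof of Lemma~\ref{Lmatch}]
Conditioning on the sizes $|L_v\cap T_v|$ and using Lemma~\ref{Lswitch}, we may assume $T_v=[|T_v|]$ for all $v$. We then replace each $T_v$ by its intersection with $[\nu+r]$. The family is still standard, $\mu$ is unchanged, and each color of $[\nu+r]$ lies in at least $0.99\nu$ of the $T_v$'s. For a set $B$ of colors let $K^{-1}(B)=\{v:L_v\cap T_v\cap B\ne\emptyset\}$. We claim that with probability $1-o(\nu/n)$,
\begin{equation}\label{colorside}
|K^{-1}(B)|\ge|B|\qquad\mbox{for all $B\sub K(U)$ with $|B|\le\nu/2+1$.}
\end{equation}

If $B$ is a minimal set violating \eqref{colorside}, then $A=K^{-1}(B)$ has size $j=|B|-1\in[1,\nu/2]$, and each $v\in A$ has at least two colors of $B$ in $L_v\cap T_v$. For given $A$ and $B$, this last event has probability at most $(3j\ell/\nu)^{2j}$. Independently, by \eqref{miss},
\[
\pr(K^{-1}(B)\sub A)\le e^{-(j+1)c_j\ell},\qquad\mbox{where } c_j=\frac{0.99\nu-j}{(1+4\theta)\nu}.
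\]
Here $c_1\ge0.8$ and every $c_j$ is at least $0.4$. So \eqref{colorside} fails with probability at most
\[
\sum_j\binom{2\nu}{j+1}\binom{\nu}{j}\Big(\frac{3j\ell}{\nu}\Big)^{2j}e^{-(j+1)c_j\ell}\le2\nu\sum_j(18e^2\ell^2)^je^{-(j+1)c_j\ell}=o(\nu/n).
\]

Suppose that \eqref{colorside} and the conclusion of Lemma~\ref{Lexp} hold, and that $|K(U)|\ge\nu$. Then Hall's condition holds. For if $|K(A)|<|A|$, then $|A|>\nu/2$, and $K(U)\sm K(A)$ contains a set $B$ of size $\nu-|A|+1$. Since $K^{-1}(B)\sub U\sm A$, this contradicts \eqref{colorside}. So, with $I=\nu+r-|K(U)|$ the number of unsampled colors,
\[
\pr(\mbox{there is no SDR})\le\pr(I>r)+o(\nu/n).
\]

Let $\pi_i=\pr(i\notin K(U))$, so that $\mu=\sum\pi_i$. By \eqref{miss}, for $B\sub[\nu+r]$,
\begin{equation}\label{joint}
\pr(B\cap K(U)=\emptyset)\le\prod_{i\in B}\pi_i.
\end{equation}
Summing over sets of size $r+1$ gives $\pr(I>r)\le\mu^{r+1}/(r+1)!$, which proves (a).

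For (b) we show that $\pr(I>0)\le1-e^{-\mu}+o(\nu/n)$. Passing to a subsequence, we may assume that $\nu/n$ and $\mu$ converge. If $\nu/n\to0$, then $\pr(I>0)\le\mu=1-e^{-\mu}+o(\nu/n)$. Otherwise $\nu=\Theta(n)$. For $B$ of fixed size, the equality in \eqref{miss} then shows that the two sides of \eqref{joint} differ by a factor $1+O(\ell/\nu)$. Since $\max\pi_i=o(1)$, the $j$th factorial moment of $I$ is $\mu^j+o(1)$ for each fixed $j$. So $I$ is asymptotically Poisson (see \cite[Sec.~6.1]{JLR}), and $\pr(I=0)=e^{-\mu}+o(1)$.
\end{proof}

\end{document}
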